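\documentclass[draftcls,onecolumn,11pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ob}{\mathbb{O}}
\newcommand{\Qs}{\mathbb{Q}^{\star}}
\newcommand{\QF}{Q^{\mathsf{F}}}
\newcommand{\vF}{v^{\mathsf{F}}}
\newcommand{\BR}{\mathsf{BR}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Folk Theorem for Competitive Persuasion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Several senders simultaneously design experiments about a common state, and a receiver acts on the results. The signals are independent given the state. Which outcomes can arise in equilibrium? Previous answers concern examples and special classes of preferences. We answer the question for arbitrary preferences of the senders when the receiver faces many independent problems. The limit outcomes of approximate equilibria are exactly those that respect the receiver's incentives and give every sender at least her utility under full information. The same holds for exact equilibria if some outcome is strictly better than full information for all senders and a local condition on preferences holds. An example shows that the local condition cannot be dropped. Rival senders can therefore collude in a game played only once. The proof constructs all-or-nothing experiments: they induce any prescribed outcome, and any further information either leaves that outcome almost unchanged or almost reveals the state.
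\end{abstract}

\section{Introduction}\label{sec:intro}

Can a decision maker count on rivalry among his informants to learn the truth? Courts hear both parties, and regulators examine the trials of competing firms, in the hope that one side will disclose what the other prefers to hide. Such decision makers seldom face a single question: an agency rules on many products, and the same firms supply evidence about all of them. We show that the ability to report on many questions at once can remove almost all the discipline that competition imposes.

The benefit of competing sources was formalized by Milgrom-Roberts \cite{MR86}. In the Bayesian persuasion model of Kamenica-Gentzkow \cite{KG11}, a sender commits to an experiment before the state is drawn. For several senders, Gentzkow-Kamenica \cite{GK17a}, \cite{GK17b} show that a pure-strategy equilibrium is never less informative than collusion, provided that each sender can move alone to any more informative outcome. This is the case when she can correlate her signal freely with those of her rivals.

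Much less is known when the senders run their experiments separately, so that the signals are independent given the state. Li-Norman \cite{LN18} show by example that an additional sender may then reduce information. Ravindran-Cui \cite{RC20} treat zero-sum preferences, for which the state is typically revealed. Hossain et al.\ \cite{H24} prove computational hardness results. Other works give each sender control of her own component of the state \cite{AK20}, \cite{GHHS22}, \cite{KLT22}. To our knowledge, the set of equilibrium outcomes has not been described for general preferences. The difficulty is that a sender must choose one experiment against all possible realizations of her rivals' signals, so equilibrium cannot be checked one posterior at a time. A related question arises in the robust persuasion problem of Dworczak-Pavan \cite{DP22}, where the rival is an unknown source of information.

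Linking many problems is known to relax incentive constraints in mechanism design \cite{JS07} and in repeated oligopoly \cite{BW90}. Those arguments use a designer who enforces quotas, or future punishments, and our game has neither. We take from Le Treust-Tomala \cite{LT19} the model of persuasion on $n$ independent problems and the idea of using a block code to control the posterior of each coordinate. There, the code lets a single sender overcome a noisy channel. Here, it protects the posteriors from other senders. We also use the independence of values of a random polynomial \cite{S79}, and the fact that a short secret hash singles out the true word in a list \cite{G03}, \cite{L04}. The term ``all-or-nothing'' is borrowed from high-dimensional statistics \cite{RXZ19}.

Our results are the following.
\begin{itemize}
\item We determine the limit set of approximate equilibrium outcomes, for any number $K\ge2$ of senders and any utilities of the senders. It is a polytope in which competition contributes one linear inequality per sender.
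\item We obtain the same polytope with exact equilibria under a local condition on preferences, provided some outcome is strictly better than full information for all senders. Without the local condition, exact equilibria may be fully revealing for every $n$.
\item We construct all-or-nothing experiments, which do not depend on the senders' utilities. As a consequence, a single sender can approach her persuasion value while keeping nearly the best possible guarantee against unknown independent information.
\end{itemize}
The characterization is asymptotic. We give no explicit bound on the number of problems required, and we do not characterize the equilibria for $n=1$.

Sec.~\ref{sec:model} defines the game, Sec.~\ref{sec:char} states the results, and Sec.~\ref{sec:ex} discusses two examples. App.~\ref{app:code} builds the experiment, and App.~\ref{app:aon}--\ref{app:prop} contain the proofs.

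\section{Competitive Persuasion Problem}\label{sec:model}

\subsection{Experiments and Utility Functions}

The set of states $\mc U$ and the set of actions $\mc V$ are finite, with $|\mc U|\ge2$. The prior $\PP\in\Delta(\mc U)$ has full support, and $p_{\min}=\min_u\PP(u)$. We write $\delta_u$ for a point mass and $\|\cdot\|$ for the $L^1$ norm. The receiver faces $n$ problems, whose states $U^n=(U_1,\dots,U_n)$ are i.i.d.\ with law $\PP$. There are $K\ge2$ senders.

\begin{definition}[Experiments]
An experiment is a map $\sigma:\mc U^n\to\Delta(\mc X)$, where $\mc X$ is any finite set. A family of experiments $(\sigma_1,\dots,\sigma_J)$ generates states and signals with law
\begin{equation}
\prod_{t=1}^n\PP(u_t)\times\prod_{j=1}^J\sigma_j(x_j|u^n).
\end{equation}
\end{definition}

\begin{definition}[Utility Functions]
The receiver's utility is $\phi_0:\mc U\times\mc V\to\mathbb R$, and that of sender $k$ is $\phi_k:\mc U\times\mc V\to[0,1]$. Each player maximizes the average over the $n$ problems. For $Q\in\Delta(\mc U\times\mc V)$ and $p\in\Delta(\mc U)$, let
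\begin{equation}
\Phi_k(Q)=\sum_{u,v}Q(u,v)\phi_k(u,v),\qquad
\BR(p)=\operatorname*{argmax}_{v\in\mc V}\E_p[\phi_0(U,v)].
\end{equation}
\end{definition}

We assume throughout that the receiver's problem is non-degenerate. This means that every action is the unique best reply to some belief, and that every $\delta_u$ has a unique best reply $\vF(u)$. We fix an arbitrary selection $v^\star(p)\in\BR(p)$.

\subsection{Persuasion Game}

The game has three steps.
\begin{itemize}
\item The senders simultaneously choose experiments $\sigma_1,\dots,\sigma_K$.
\item The states and signals are drawn. The receiver observes the experiments and the signals.
\item In each problem $t$, he plays $V_t=v^\star(p_t)$, where $p_t$ is the posterior law of $U_t$.
\end{itemize}

\begin{definition}[Outcomes and Equilibria]
The outcome of a family of experiments is the distribution
\begin{equation}
Q(u,v)=\frac1n\sum_{t=1}^n\Pr(U_t=u,\,V_t=v).
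\end{equation}
A profile $(\sigma_1,\dots,\sigma_K)$ is an $\varepsilon$-equilibrium if no sender $k$ can raise $\Phi_k$ by more than $\varepsilon$ by changing her experiment. It is an exact equilibrium if this holds with $\varepsilon=0$. We denote by $\Eq_n(\varepsilon)$ the set of outcomes of $\varepsilon$-equilibria.
\end{definition}

\begin{remark}[Randomization]
A finite lottery over experiments, whose draw is shown to the receiver, is again an experiment. The senders share no random device, and the receiver's tie-breaking rule does not react to deviations.
\end{remark}

\section{Characterizations}\label{sec:char}

\subsection{Target Distributions}

\begin{definition}[Obedience and Individual Rationality]
Let $\Ob$ be the set of $Q\in\Delta(\mc U\times\mc V)$ with marginal $\PP$ on $\mc U$ such that
\begin{equation}\label{eq:obed}
\sum_uQ(u,v)\big(\phi_0(u,v)-\phi_0(u,v')\big)\ge0\qquad\text{for all }v,v'\in\mc V.
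\end{equation}
The full-information outcome is $\QF(u,v)=\PP(u)\one\{v=\vF(u)\}$. The target set is
\begin{equation}
\Qs=\big\{Q\in\Ob:\ \Phi_k(Q)\ge\Phi_k(\QF)\text{ for }k=1,\dots,K\big\}.
\end{equation}
\end{definition}

The set $\Ob$ of obedient outcomes is the feasible set of a single sender in \cite{KG11}. For exact equilibria we need one more notion.

\begin{definition}[Unanimous Thresholds]\label{def:thr}
The game has unanimous thresholds if, for each sender $k$, there is a full-support belief $b_k$ with exactly two best replies $a_k,a_k'$, such that
\begin{equation}
\E_p\big[\phi_j(U,a_k)-\phi_j(U,a_k')\big]\ge0
\end{equation}
for all senders $j$ and all $p$ in a neighborhood of $b_k$, with strict inequality for $j=k$ and $p=b_k$.
\end{definition}

For instance, it is enough that at one full-support belief the receiver has exactly two best replies and all senders strictly prefer the same one. Their interests may be opposed everywhere else.

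\subsection{Main Result}

\begin{theorem}[Folk Theorem]\label{th:main}\leavevmode
\begin{enumerate}
\item[(i)] For all $n$ and $\varepsilon\ge0$, every $Q\in\Eq_n(\varepsilon)$ belongs to $\Ob$ and satisfies $\Phi_k(Q)\ge\Phi_k(\QF)-\varepsilon$ for every sender $k$.
\item[(ii)] For every $Q\in\Qs$ and $\varepsilon>0$, and all large enough $n$, the set $\Eq_n(\varepsilon)$ contains an outcome within distance $\varepsilon$ of $Q$.
\item[(iii)] Suppose that the game has unanimous thresholds, and that some $Q^\circ\in\Ob$ satisfies $\Phi_k(Q^\circ)>\Phi_k(\QF)$ for every sender $k$. Then (ii) holds with $\Eq_n(0)$ in place of $\Eq_n(\varepsilon)$.
\end{enumerate}
\end{theorem}

Parts (ii) and (iii) are proved in App.~\ref{app:ach}, and part (i) in App.~\ref{app:conv}. By compactness and a diagonal argument, there is a sequence $\varepsilon_n\to0$ such that, in Hausdorff distance,
\begin{equation}
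\lim_{n\to\infty}\Eq_n(\varepsilon_n)=\Qs .
\end{equation}
Under the hypotheses of (iii), one can take $\varepsilon_n=0$. Thus the senders can sustain any agreement that each of them prefers to full disclosure.

\subsection{All-or-Nothing Experiments}

Part (ii) rests on the following statement, in which the senders' utilities do not appear.

\begin{theorem}[All or Nothing]\label{th:aon}
Let $Q\in\Ob$, $K\ge1$ and $\varepsilon>0$. For all large enough $n$, there is an experiment $\sigma$ with two properties.
\begin{enumerate}
\item[(a)] For $1\le J\le K$, the outcome of $J$ copies of $\sigma$ is within $\varepsilon$ of $Q$.
\item[(b)] For every experiment $\sigma'$, there is $\tau\in[0,1]$ such that the outcome of $(\sigma,\sigma')$ is within $\varepsilon$ of $\tau Q+(1-\tau)\QF$.
\end{enumerate}
\end{theorem}

The proof is in App.~\ref{app:aon}. The experiment has two components, and a third is added for exact equilibria.
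\begin{itemize}
\item \emph{A list.} The experiment announces a list of sequences containing $U^n$, of size independent of $n$. Averaging over the list gives the desired posteriors in the separate problems. These posteriors change appreciably, on average, only if some sequence of the list acquires a large probability. The list is a deterministic function of $U^n$, so all senders announce the same one and nobody can withdraw it.
\item \emph{Private tests.} A rival who knows the list could narrow it to two or three sequences, which may be profitable. The experiment therefore includes a random number of noisy hash bits. Alone, they change no posterior. Once a sequence has gained a large probability, they very likely confirm it or rule it out.
\item \emph{Guards.} A rival could still gain a little by manipulating a few problems. To prevent this, a small fraction of the posteriors is placed next to the thresholds $b_k$. Any such manipulation pushes enough of them across to cancel the gain.
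\end{itemize}

\begin{corollary}[Robust Persuasion]
Consider a single sender, and let $\Phi^\star=\max_{Q\in\Ob}\Phi_1(Q)$. For every $\varepsilon>0$ and all large $n$, one experiment gives her at least $\Phi^\star-\varepsilon$ when the receiver has no other information, and at least $\Phi_1(\QF)-\varepsilon$ when he also observes an arbitrary experiment $\sigma'$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:aon} to a maximizer, and note that $\Phi^\star\ge\Phi_1(\QF)$.
\end{proof}

Both bounds are optimal up to $\varepsilon$, since all outcomes are obedient and $\sigma'$ may reveal $U^n$. Independence of $\sigma'$ matters here. In the main model of \cite{DP22}, the unknown source may also depend on the sender's realized signal.

\section{Examples}\label{sec:ex}

\subsection{Two Sellers and One Buyer}

Let $\mc U=\mc V=\{0,1,2\}$, with a uniform prior. Action $k\in\{1,2\}$ is to buy from seller $k$, whose product suits the buyer only in state $k$. Action $0$ is an outside option. The utilities are
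\begin{equation}
\phi_0(u,0)=\tfrac14,\qquad \phi_0(u,k)=\one\{u=k\},\qquad \phi_k(u,v)=\one\{v=k\}.
\end{equation}
Under full information, the buyer gets $3/4$ and each seller gets $1/3$. So $\Qs$ consists of the obedient outcomes in which each product is sold with probability at least $1/3$. It contains the outcome $Q^\circ$ in which each product is bought half of the time, independently of the state. There, each seller gets $1/2$ and the buyer gets his no-information utility $1/3$.

At $b_1=(5/8,1/4,1/8)$, the best replies are $a_1=1$ and $a_1'=0$. Seller 1 strictly prefers $a_1$, and seller 2 is indifferent. The belief $b_2$ is symmetric. By Theorem~\ref{th:main}(iii), there are exact equilibria in which the buyer's utility tends to $1/3$.

This is impossible if the problems are treated separately. Take an equilibrium for $n=1$, with posterior $p$, and suppose the buyer gets at most $1/3+\varepsilon$, where $\varepsilon=1/200$. By symmetry, assume seller 1 gets at most $1/2$. Since $\E[p(1)]=1/3$, both $\E(1/4-p(1))^+$ and $\E(p(2)-p(1))^+$ are at most $\varepsilon$.

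Let seller 1 add a warning, sent with probability $1/2$ when $u\ne1$ and never when $u=1$. There is no warning with probability $2/3$, and the buyer then chooses her product whenever $p(1)>1/7$ and $p(2)<2p(1)$. By Markov's inequality, these conditions fail with probability at most $10\varepsilon+7\varepsilon$. She thus gets at least $2/3-17\varepsilon>1/2$, a contradiction.

\subsection{Disagreement at the Threshold}

\begin{proposition}\label{prop:nec}
Let $\mc U=\mc V=\{0,1\}$ and $\phi_0(u,v)=\one\{u=v\}$. Suppose that, at the uniform belief, one sender strictly prefers action $1$ and another strictly prefers action $0$. Then $\Eq_n(0)=\{\QF\}$ for every $n$.
\end{proposition}

The proof is in App.~\ref{app:prop}. As an instance, take a uniform prior and two senders with
\begin{equation}
\phi_1(0,1)=\phi_2(1,0)=1,\qquad \phi_1(1,0)=\phi_2(0,1)=\tfrac12,\qquad \phi_k(u,u)=0.
\end{equation}
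Both senders strictly prefer every other obedient outcome to $\QF$, so approximate equilibria fill the whole of $\Ob$ in the limit. Yet every exact equilibrium is fully revealing. The threshold condition therefore cannot be removed from Theorem~\ref{th:main}(iii).

\appendices

\section{Construction of the Experiment}\label{app:code}

Fix $Q\in\Ob$ and $\xi\in(0,1)$. The experiment depends on a splitting, an integer $L\ge1$, a prime $q$ and the length $n$, chosen in this order. We put $N=q^2$ and $m=KL+2$.

\subsection{Splittings}

A \emph{splitting} is a finite family $(\lambda_w,c_w,v_w)_{w\in\mc W}$. The weights $\lambda_w$ are positive rationals with sum one, each belief $c_w$ has full support, and $v_w\in\BR(c_w)$. The index $w$ is \emph{regular} if $\BR(c_w)=\{v_w\}$. We require
\begin{equation}\label{eq:acc}
\Big\|\sum_w\lambda_w\,c_w\otimes\delta_{v_w}-Q\Big\|<\xi p_{\min}/2 .
\end{equation}

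\begin{lemma}\label{lem:split}
Some splitting with only regular indices satisfies \eqref{eq:acc}.
\end{lemma}

\begin{proof}
Index the splitting by the actions with $Q(v)>0$. By \eqref{eq:obed}, $v$ is a best reply to $Q(\cdot|v)$. It is the unique best reply to some belief, which by continuity can be taken with full support. Mix a small amount of that belief into $Q(\cdot|v)$, and approximate the weights $Q(v)$ by rationals.
\end{proof}

For every large $q$, we use beliefs $p_w$ whose entries are multiples of $1/N$ and which satisfy
\begin{equation}\label{eq:round}
\|p_w-c_w\|\le A/N,\qquad \BR(p_w)=\{v_w\},
\end{equation}
where $A$ does not depend on $q$. For regular indices, ordinary rounding suffices. Let
\begin{equation}
\bar Q=\sum_w\lambda_w\,p_w\otimes\delta_{v_w},\qquad
\bar\PP=\sum_w\lambda_wp_w,\qquad
\bar Q^{\mathsf F}(u,v)=\bar\PP(u)\one\{v=\vF(u)\}.
\end{equation}
Split the field $\mathbb F_q$ into a set $D$ of size $(q-1)/2$ and its complement $E$. We always take $q$ large enough that $|D|\ge50m$, that $Np_w(u)\ge2$ for all $w,u$, and that
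\begin{equation}\label{eq:close}
\|\bar Q^{\mathsf F}-\QF\|\le\|\bar Q-Q\|\le\xi p_{\min}/2 .
\end{equation}
In particular, $(1-\xi)\bar\PP(u)<\PP(u)$ for every $u$.

\subsection{Lists}

Let $\mc F$ be the set of polynomials over $\mathbb F_q$ of degree less than $m$. Let $\Theta_w$ be the set of maps $\theta:\mathbb F_q^2\to\mc U$ that take each value $u$ exactly $Np_w(u)$ times.

We form a table with one row for each $f\in\mc F$. Its columns are labelled $i=(w,d,d',\theta)$, where $d\ne d'$ belong to $D$ and $\theta\in\Theta_w$. The entry in row $f$ and column $i$ is
\begin{equation}
\theta\big(f(d),f(d')\big)\in\mc U .
\end{equation}
Since the weights are rational, we can repeat columns so that a uniformly chosen column has the following law: $w$ has law $\lambda$, the pair $(d,d')$ is uniform and independent of $w$, and given both, $\theta$ is uniform in $\Theta_w$. Let $n_0$ be the number of columns and $\E_i$ the average over them. The table has two properties.
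\begin{itemize}
\item[(T1)] In each row, the columns with index $w$ and entry $u$ form a fraction $\lambda_wp_w(u)$ of all columns.
\item[(T2)] For distinct rows $f,f'$ and any $u,u'\in\mc U$, some column has entry $u$ in row $f$ and entry $u'$ in row $f'$.
\end{itemize}
Property (T1) holds because $\theta(z)$ has law $p_w$ for each $z$. Property (T2) holds because $f$ and $f'$ differ at some point of $D$, and $Np_w(u)\ge2$.

Let $r=\lfloor(1-\xi)n/n_0\rfloor$. Call an empirical distribution $T$ of length $n$ \emph{admissible} if $T\ge(1-\xi)\bar\PP$ coordinatewise. For such $T$, take $r$ copies of each column and append $n-rn_0$ constant columns, so that every row has empirical distribution $T$. This is possible by (T1). A \emph{list} is the set of rows obtained after some permutation of these $n$ columns. By (T2), it has $|\mc F|$ elements.

\begin{lemma}[Disjoint Lists]\label{lem:tile}
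For a fixed table, there are families of pairwise disjoint lists whose union has probability tending to one as $n\to\infty$.
\end{lemma}

\begin{proof}
We use the matching theorem of Frankl-R\"odl and Pippenger \cite{FR85}, \cite{PS89}. For every integer $M\ge2$ and every $a>0$, there is $a'>0$ with the following property. Suppose that every edge of a finite hypergraph has $M$ vertices, every vertex lies in exactly $\Lambda\ge1$ edges, and any two vertices lie together in at most $a'\Lambda$ edges. Then some family of disjoint edges covers all but a fraction $a$ of the vertices.

Fix an admissible $T$. Take as vertices the sequences with empirical distribution $T$, and as edges the lists. Permutations of coordinates preserve this hypergraph and act transitively on its vertices. So all vertices have the same degree $\Lambda\ge1$.

Let $u^n\ne\tilde u^n$ lie in a common list, and fix a letter $u$. By (T2), there are at least $r$ positions where $u^n$ equals $u$, and $\tilde u^n$ is not constant on these positions. Permuting them fixes $u^n$ and produces at least $r$ different images of $\tilde u^n$. Each image shares the same number of lists with $u^n$. The sum of these numbers is at most $|\mc F|\Lambda$, so each is at most $|\mc F|\Lambda/r$.

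Since $r\to\infty$, disjoint lists cover a fraction $1-o(1)$ of the vertices, uniformly in $T$. The vertices are equiprobable. By the law of large numbers, the empirical distribution of $U^n$ is admissible with probability tending to one.
\end{proof}

Complete this family to a partition of $\mc U^n$ by adding singletons, and let $\Gamma$ be the cell containing $U^n$. For each list, fix a column permutation that produces it. When $\Gamma$ is a list, let $F\in\mc F$ be the row equal to $U^n$. Given $\Gamma$, it is uniform.

A coordinate is \emph{coded} if $\Gamma$ is a list and the coordinate carries one of the $rn_0$ table columns. The cell $\Gamma$ reveals the state of every other coordinate. For large $n$, the expected fraction of coded coordinates is at least $1-2\xi$.

\subsection{Private Tests}

A \emph{test} is a triple $(y,h,B)$. The point $y$ is uniform in $E$, the map $h:\mathbb F_q\to\{0,1\}$ is uniform, and $B$ is the bit $h(F(y))$ flipped with probability $1/10$. All draws are independent.

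\emph{The experiment $\sigma$ announces $\Gamma$. If $\Gamma$ is a list, it also draws $\ell$ uniformly in $\{1,\dots,L\}$ and announces $\ell$ independently generated tests.}

\begin{lemma}[Posteriors without Deviation]\label{lem:path}
Suppose the receiver observes between $1$ and $K$ copies of $\sigma$. At every coded coordinate with index $w$, his posterior is exactly $p_w$ and he plays $v_w$.
\end{lemma}

\begin{proof}
The values of a uniform polynomial of degree less than $m$ at up to $m$ distinct points are independent and uniform. The tests involve at most $KL=m-2$ points, all outside $D$. So $(F(d),F(d'))$ remains uniform given $\Gamma$ and the tests.
\end{proof}

Now combine one copy of $\sigma$ with an arbitrary experiment, whose signal is $X'$. When $\Gamma$ is a list, let $\pi_0$ be the law of $F$ given $(\Gamma,X')$. The receiver's final belief $\hat\pi$ on $\mc F$ is obtained by updating $\pi_0$ with the tests of this copy. Their randomness is independent of $(U^n,X')$.

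\begin{lemma}[Intermediate Beliefs Are Rare]\label{lem:test}
Let $\zeta\in(0,1/2)$. For every $\pi_0\in\Delta(\mc F)$ and every $f$ with $\pi_0(f)>0$,
\begin{gather}
9^{-L}\pi_0(f)\le\hat\pi(f)\le9^L\pi_0(f),\label{eq:ratio}\\
\Pr\big(\zeta\le\hat\pi(f)\le1-\zeta\ \big|\ F=f\big)\le\frac{10}{\zeta L}.\label{eq:mid}
\end{gather}
\end{lemma}

\begin{proof}
Given $(y,h)$, the likelihood of the bit $B$ is $0.1$ or $0.9$ for every row. This gives \eqref{eq:ratio}.

Condition on $F=f$ and consider an infinite sequence of tests. Let $\pi_j$ be the belief after $j$ of them, so that $\hat\pi=\pi_\ell$, and put
\begin{equation}
\Omega_j=\sum_{f'\ne f}\pi_j(f')/\pi_j(f).
\end{equation}
A row $f'\ne f$ agrees with $f$ on at most a fraction $m/|E|\le1/50$ of $E$. Hence the probability that $h(f'(y))\ne h(f(y))$ lies in $[0.49,0.5]$.

If the bit is not flipped, the likelihood of $f$ is $0.9$, and that of $f'$ has mean at most $0.508$. If it is flipped, the likelihood of $f$ is $0.1$, and that of $f'$ has mean at most $0.5$. Applying Jensen's inequality in each case,
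\begin{equation}
\E\big[\sqrt{\Omega_{j+1}}\ \big|\ \text{first $j$ tests}\big]
\le\big(\sqrt{0.9\cdot0.508}+\sqrt{0.1\cdot0.5}\big)\sqrt{\Omega_j}\le0.9\sqrt{\Omega_j}.
\end{equation}
If $\pi_j(f)\in[\zeta,1-\zeta]$, then $\Omega_j\in[\zeta,1/\zeta]$. By Markov's inequality, $j'$ steps after its first visit to the latter interval, the process is at least $\zeta$ with probability at most $0.9^{j'}/\zeta$. So the expected number of visits is at most $10/\zeta$. Averaging over $\ell$ gives \eqref{eq:mid}.
\end{proof}

\subsection{Control of the Posterior Beliefs}

A belief $\pi\in\Delta(\mc F)$ induces a law $p_i^\pi\in\Delta(\mc U)$ for the entry in column $i$. Let $\pi^d$ and $\pi^{dd'}$ be the laws of $f(d)$ and $(f(d),f(d'))$ under $\pi$. Define
\begin{equation}
C(d)=\sum_{a\in\mathbb F_q}\pi^d(a)^2,\qquad
e(z)=\pi^{dd'}(z)-\frac1N,\qquad
s^2=s(d,d')^2=\sum_{z\in\mathbb F_q^2}e(z)^2 .
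\end{equation}

\begin{lemma}\label{lem:col}
For every $\pi$,
\begin{equation}\label{eq:coll}
s(d,d')^2\le\min\{C(d),C(d')\},\qquad
\frac1{|D|}\sum_{d\in D}C(d)\le\max_f\pi(f)+\frac m{|D|}.
\end{equation}
Fix $(w,d,d')$ and let $\theta$ be uniform in $\Theta_w$. Then
\begin{equation}\label{eq:var}
\|p_i^\pi-p_w\|\le\|e\|\le qs,\qquad
\E_\theta\|p_i^\pi-p_w\|^2\le2|\mc U|s^2 .
\end{equation}
Moreover, let $\psi:\mc U\to[-1,1]$ have variance at least $\nu>0$ under $p_w$, and put $\alpha=\nu^{3/2}/20$. If $s>0$, then
\begin{equation}\label{eq:anti}
\Pr\nolimits_\theta\big(\E_{p_i^\pi}\psi-\E_{p_w}\psi>\alpha s\big)\ge\alpha^2/2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $s^2\le\sum_z\pi^{dd'}(z)^2$, which is at most $C(d)$ and at most $C(d')$. The number $C(d)$ is the probability that two independent draws from $\pi$ agree at $d$. They are equal with probability at most $\max\pi$, and otherwise they agree at fewer than $m$ points. This proves \eqref{eq:coll}.

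For any $\psi:\mc U\to[-1,1]$, let
\begin{equation}
S=\E_{p_i^\pi}\psi-\E_{p_w}\psi=\sum_ze(z)\psi(\theta(z)).
\end{equation}
The variables $\psi(\theta(z))$ are exchangeable with constant sum, and $\sum_ze(z)=0$. Therefore
\begin{equation}\label{eq:second}
\E S=0,\qquad \E S^2=\frac N{N-1}\operatorname{Var}_{p_w}(\psi)\,s^2 .
\end{equation}
Summing over the indicators of the states and using Cauchy-Schwarz gives the second bound in \eqref{eq:var}. The first follows from the triangle inequality and Cauchy-Schwarz.

Now expand $S^4$ and group the quadruples of indices by their pattern of equalities. Within a pattern, the expected product of the values of $\psi$ is constant and at most one in absolute value. Put $R=\sum_ze(z)^4\in[0,s^4]$. As $\sum_ze(z)=0$, the sums of the coefficients are as follows.
\begin{center}
\begin{tabular}{l|ccccc}
block sizes & $4$ & $3,1$ & $2,2$ & $2,1,1$ & $1,1,1,1$\\\hline
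number of patterns & $1$ & $4$ & $3$ & $6$ & $1$\\
sum for one pattern & $R$ & $-R$ & $s^4-R$ & $2R-s^4$ & $3s^4-6R$
\end{tabular}
\end{center}
Hence $\E S^4\le17s^4$. H\"older's inequality gives
\begin{equation}
\E|S|\ge(\E S^2)^{3/2}(\E S^4)^{-1/2}\ge4\alpha s.
\end{equation}
Since $\E S=0$, we get $\E S^+\ge2\alpha s$, and so $\E[S\one\{S>\alpha s\}]\ge\alpha s$. Cauchy-Schwarz and $\E S^2\le2s^2$ yield \eqref{eq:anti}.
\end{proof}

\section{Proof of Theorem \ref{th:aon}}\label{app:aon}

Assume $\varepsilon<1$, put $\xi=\varepsilon/10$, and take the splitting of Lemma~\ref{lem:split}. Choose $\eta\in(0,1/2)$ such that $v_w$ is the only best reply within distance $2\eta$ of $c_w$, and $\vF(u)$ is the only one within $2\eta$ of $\delta_u$. Choose $\zeta\in(0,\eta]$ and then $L$ such that
\begin{equation}\label{eq:param}
\frac{4\sqrt{|\mc U|\zeta}}{\eta}+2\zeta+\frac{20}{\zeta^2L}\le\frac\varepsilon2 .
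\end{equation}
Take $q$ with $m/|D|\le\zeta$ and $A/N\le\eta$, and then take $n$ large.

For $\pi\in\Delta(\mc F)$, let $Q_\pi=\E_i[p_i^\pi\otimes\delta_{v^\star(p_i^\pi)}]$. The expected fraction of coordinates that are not coded is at most $2\xi$. So the outcome of any family containing $\sigma$ is within $4\xi$ of
\begin{equation}
\widetilde Q=\E[Q_{\hat\pi}\mid\Gamma\text{ is a list}].
\end{equation}
For up to $K$ copies of $\sigma$, Lemma~\ref{lem:path} gives $\widetilde Q=\bar Q$. By \eqref{eq:close}, the outcome is within $5\xi$ of $Q$, which proves (a).

For (b), condition on $\Gamma$ being a list and distinguish three cases.

\emph{Case 1: $\max\hat\pi<\zeta$.} Then
\begin{equation}
\|Q_{\hat\pi}-\bar Q\|\le\frac2\eta\,\E_i\|p_i^{\hat\pi}-p_w\|\le\frac2\eta\sqrt{4|\mc U|\zeta}.
\end{equation}
The first inequality holds because the action is $v_w$ whenever $\|p_i^{\hat\pi}-p_w\|\le\eta$. The second combines \eqref{eq:coll} and \eqref{eq:var}.

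\emph{Case 2: $\hat\pi(f)>1-\zeta$ for some $f$.} Each $p_i^{\hat\pi}$ is within $2\zeta$ of $\delta_u$, where $u$ is the entry of row $f$, and the action is $\vF(u)$. By (T1), $\|Q_{\hat\pi}-\bar Q^{\mathsf F}\|\le2\zeta$.

\emph{Case 3: $\zeta\le\max\hat\pi\le1-\zeta$.} Given the signals, $F$ has law $\hat\pi$. So in this case $\hat\pi(F)\in[\zeta,1-\zeta]$ with conditional probability at least $\zeta$. By \eqref{eq:mid}, the case has probability at most $10/(\zeta^2L)$.

Let $\tau$ be the probability of Case 1. By \eqref{eq:param}, $\widetilde Q$ is within $\varepsilon/2$ of $\tau\bar Q+(1-\tau)\bar Q^{\mathsf F}$. By \eqref{eq:close}, the outcome is within $5\xi+\varepsilon/2=\varepsilon$ of $\tau Q+(1-\tau)\QF$. \qed

\section{Achievability Proof of Theorem \ref{th:main}}\label{app:ach}

\subsection{Approximate Equilibria}

Let $Q\in\Qs$, and let all senders use the experiment of Theorem~\ref{th:aon} with accuracy $\varepsilon/2$. By (a), sender $k$ gets at least $\Phi_k(Q)-\varepsilon/2$. If she deviates, a copy of $\sigma$ remains, and all the other signals together form an experiment $\sigma'$. By (b) and $\Phi_k(\QF)\le\Phi_k(Q)$, she then gets at most $\Phi_k(Q)+\varepsilon/2$. This proves (ii).

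\subsection{Exact Equilibria}

Assume the hypotheses of (iii), and let $\varepsilon<1$. By mixing a small amount of $Q^\circ$ into $Q$, it suffices to treat the case where, for some $\omega>0$,
\begin{equation}\label{eq:margin}
\Phi_k(Q)\ge\Phi_k(\QF)+4\omega\qquad\text{for every sender }k.
\end{equation}
Put $\xi=\min\{\varepsilon/10,\omega\}$.

\emph{Guards.} Start from the splitting of Lemma~\ref{lem:split} and multiply its weights by $1-K\kappa$. For each sender $k$, add an index $w_k$ with weight $\kappa$, belief $b_k$ and action $a_k$. We take the rational $\kappa>0$ small enough that \eqref{eq:acc} still holds.

The function $\phi_0(\cdot,a_k')-\phi_0(\cdot,a_k)$ is not zero, since $a_k$ is the unique best reply to some belief. Let $\psi_k$ be this function divided by its largest absolute value. It has mean zero under the full-support belief $b_k$, so it takes both signs.

To define $p_{w_k}$, round $b_k$ to multiples of $1/N$. Then move a bounded number of units $1/N$ from a state where $\psi_k>0$ to a state where $\psi_k<0$, until the mean of $\psi_k$ is negative. For large $q$ and a suitable constant $A$, this gives \eqref{eq:round} and
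\begin{equation}\label{eq:near}
-A/N\le\E_{p_{w_k}}\psi_k<0 .
\end{equation}

\emph{Parameters.} Choose $\eta,\beta\in(0,1/2)$ such that the following hold.
\begin{itemize}
\item Within distance $2\eta$ of a regular $c_w$, the only best reply is $v_w$.
\item Within $2\eta$ of $\delta_u$, the only best reply is $\vF(u)$.
\item Within $2\eta$ of $b_k$, all best replies lie in $\{a_k,a_k'\}$. There, replacing $a_k$ by $a_k'$ benefits no sender and costs sender $k$ at least $\beta$.
\end{itemize}
Let $\nu=\frac12\min_k\operatorname{Var}_{b_k}(\psi_k)$ and $\alpha=\nu^{3/2}/20$. Define successively
\begin{gather}
\gamma=\frac{\kappa\beta\alpha^2}4,\qquad
\rho=\frac{\gamma\eta^2}{4|\mc U|},\qquad
\gamma'=\min\Big\{\frac\gamma2,\omega\Big\},\\
\zeta=\min\Big\{\frac{\gamma\rho}2,\frac\omega2\Big\},\qquad
L=\Big\lceil\frac{30}{\gamma'\zeta^2}\Big\rceil,\qquad
\zeta_0=81^{-L}\zeta .
\end{gather}
Note that $\gamma\le1/4$ and $\zeta\le\rho\le\eta$. None of these numbers depends on $q$. We take $q$ so large that $\operatorname{Var}_{p_{w_k}}(\psi_k)\ge\nu$ for all $k$, and
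\begin{equation}\label{eq:q}
\frac m{|D|}\le\zeta,\qquad
\frac AN\le\min\Big\{\eta,\frac{\alpha\rho}q\Big\},\qquad
\frac2q\le\rho,\qquad
\zeta_0-\frac1N\ge\frac\rho q .
\end{equation}
Finally we take $n$ large, and let every sender use $\sigma$. As in App.~\ref{app:aon}, Lemma~\ref{lem:path} shows that the outcome is within $5\xi\le\varepsilon$ of $Q$.

\emph{Gain at a given belief.} Fix a sender $k$. For $\pi\in\Delta(\mc F)$, define her gain in column $i=(w,d,d',\theta)$ and her average gain:
\begin{equation}
G_i(\pi)=\sum_up_i^\pi(u)\Big(\phi_k\big(u,v^\star(p_i^\pi)\big)-\phi_k(u,v_w)\Big),\qquad
G(\pi)=\E_i[G_i(\pi)] .
\end{equation}
Both are at most one.

\begin{lemma}\label{lem:gain}
If $\max\pi<\zeta$, then $G(\pi)\le0$. If $\zeta_0\le\max\pi<\zeta$ or $\max\pi>1-\zeta$, then $G(\pi)\le-\gamma'$.
\end{lemma}

\begin{proof}
\emph{Step 1: one pair of points.} Let $G_{dd'}$ be the average of $G_i(\pi)$ over the columns with pair $(d,d')$, and write $s=s(d,d')$. We claim that
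\begin{align}
\rho/q\le s\le\sqrt\rho\quad&\Longrightarrow\quad G_{dd'}\le-\gamma,\label{eq:P1}\\
s\le\sqrt\rho\quad&\Longrightarrow\quad G_{dd'}\le0.\label{eq:P2}
\end{align}
Call a column \emph{near} if $\|p_i^\pi-p_w\|\le\eta$. By the choice of $\eta$, every near column has $G_i(\pi)\le0$. By \eqref{eq:var}, for each $w$, the fraction of columns that are not near is at most $2|\mc U|s^2/\eta^2$.

Suppose $s\ge\rho/q$, so that $\alpha s\ge A/N$. By \eqref{eq:anti} and \eqref{eq:near}, the mean of $\psi_k$ is positive in at least a fraction $\alpha^2/2$ of the columns with index $w_k$. If such a column is near, the action is $a_k'$ and $G_i(\pi)\le-\beta$. Therefore
\begin{equation}
G_{dd'}\le\frac{2|\mc U|s^2}{\eta^2}-\kappa\beta\Big(\frac{\alpha^2}2-\frac{2|\mc U|s^2}{\eta^2}\Big)
\le\frac{4|\mc U|s^2}{\eta^2}-2\gamma .
\end{equation}
This proves \eqref{eq:P1}. If $s<\rho/q$, every column is near by the first bound in \eqref{eq:var}. This completes the proof of \eqref{eq:P2}.

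\emph{Step 2: $\max\pi<\zeta$.} Call $d\in D$ \emph{heavy} if $C(d)>\rho$, and let $\chi$ be the fraction of heavy points. By \eqref{eq:coll}, $\chi\le2\zeta/\rho\le\gamma$, and every pair containing a point that is not heavy has $s\le\sqrt\rho$.

If $d$ is heavy, then $\pi^d$ has an atom larger than $\rho$. Every pair containing $d$ then has $\|e\|\ge2(\rho-1/q)\ge\rho$, hence $s\ge\rho/q$. So \eqref{eq:P1} applies to the pairs with exactly one heavy point, which form a fraction at least $2\chi(1-\chi)$. The pairs with two heavy points form a fraction at most $\chi^2$, and \eqref{eq:P2} applies to the remaining pairs. Thus
\begin{equation}
G(\pi)\le\chi^2-2\gamma\chi(1-\chi)\le0 .
\end{equation}
Suppose also that $\max\pi\ge\zeta_0$. Then every $\pi^{dd'}$ has an atom of size at least $\zeta_0$, so $s\ge\zeta_0-1/N\ge\rho/q$. Now \eqref{eq:P1} applies unless both points are heavy, and
\begin{equation}
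G(\pi)\le\chi^2-\gamma(1-\chi^2)\le-\gamma/2 .
\end{equation}

\emph{Step 3: $\pi(f)>1-\zeta$ for some $f$.} In each column, the posterior is within $2\zeta$ of $\delta_u$, where $u$ is the entry of row $f$, and the action is $\vF(u)$. Hence
\begin{equation}
G(\pi)\le\Phi_k(\bar Q^{\mathsf F})-\Phi_k(\bar Q)+2\zeta\le-4\omega+2\xi+2\zeta\le-\omega .
\end{equation}
The first inequality uses (T1), and the second uses \eqref{eq:close} and \eqref{eq:margin}.
\end{proof}

\emph{No deviation is profitable.} Define $g:[0,1]\to\mathbb R$ by
\begin{equation}
g(x)=\begin{cases}
0&\text{if }x<\zeta_0,\\
2/\zeta&\text{if }\zeta\le x\le1-\zeta,\\
-\gamma'&\text{otherwise.}
\end{cases}
\end{equation}
For every $\pi\in\Delta(\mc F)$, we have
\begin{equation}\label{eq:dom}
G(\pi)\le\sum_f\pi(f)\,g(\pi(f)).
\end{equation}
Indeed, if some atom lies in $[\zeta,1-\zeta]$, the right side is at least $2-\gamma'\ge1$. If all atoms are below $\zeta_0$, the right side is zero. In the remaining cases, it is at least $-\gamma'$. Lemma~\ref{lem:gain} covers the last two situations.

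Let sender $k$ deviate to any experiment. Choose another sender, and let $X'$ consist of all signals except that sender's. Condition on $(\Gamma,X')$, with $\Gamma$ a list, and on $F=f$. There are two possibilities for $\pi_0$.
\begin{itemize}
\item If $\pi_0(f)<9^{-L}\zeta$, then $\hat\pi(f)<\zeta$ by \eqref{eq:ratio}. So $g(\hat\pi(f))\le0$.
\item If $\pi_0(f)\ge9^{-L}\zeta$, then $\hat\pi(f)\ge\zeta_0$ by \eqref{eq:ratio}. Using \eqref{eq:mid},
\begin{equation}
\E\big[g(\hat\pi(f))\big]\le-\gamma'+\Big(\gamma'+\frac2\zeta\Big)\frac{10}{\zeta L}\le-\gamma'+\frac{30}{\zeta^2L}\le0 .
\end{equation}
\end{itemize}
Without the deviation, the receiver's actions are functions of $\Gamma$, by Lemma~\ref{lem:path}. The deviation changes nothing on the coordinates that $\Gamma$ reveals. So the change in the utility of sender $k$ is
\begin{align}
\frac{rn_0}n\,\E\big[\one\{\Gamma\text{ is a list}\}\,G(\hat\pi)\big]
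&\le\frac{rn_0}n\,\E\big[\one\{\Gamma\text{ is a list}\}\,g(\hat\pi(F))\big]\label{eq:fin1}\\
&\le0.\label{eq:fin2}
\end{align}
Eq.~\eqref{eq:fin1} uses \eqref{eq:dom} and the fact that $F$ has law $\hat\pi$ given all signals. Eq.~\eqref{eq:fin2} follows from the two possibilities above. The profile is an exact equilibrium, which proves (iii). \qed

\section{Converse Proof of Theorem \ref{th:main}}\label{app:conv}

Let $Q$ be the outcome of any profile. Its marginal on $\mc U$ is $\PP$. The left side of \eqref{eq:obed} equals
\begin{equation}
\frac1n\sum_{t=1}^n\E\Big[\one\{V_t=v\}\sum_up_t(u)\big(\phi_0(u,v)-\phi_0(u,v')\big)\Big],
\end{equation}
which is nonnegative because $V_t\in\BR(p_t)$. So $Q\in\Ob$. Any sender can produce the outcome $\QF$ by announcing $U^n$. In an $\varepsilon$-equilibrium, this gives $\Phi_k(\QF)\le\Phi_k(Q)+\varepsilon$. \qed

\section{Proof of Proposition \ref{prop:nec}}\label{app:prop}

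Full disclosure by all senders is an equilibrium, so $\QF\in\Eq_n(0)$.

Conversely, consider an exact equilibrium, and identify a belief with the probability of state $1$. After relabelling, we may assume that $v^\star(1/2)=1$ and that, at beliefs near $1/2$, sender 1 strictly prefers action $1$ and sender 2 strictly prefers action $0$. Let $x$ range over the finitely many signal profiles of positive probability, and let $p_{x,t}=\Pr(U_t=1|x)$. When a sender appends a further signal to her own, her utility changes only through the actions that change.

First suppose that some $p_{x,t}$ equals $1/2$. Let sender 2 append a bit equal to $U_t$ with probability $1/2+\iota$. For small $\iota>0$, all changes of action are from $1$ to $0$, at beliefs near $1/2$, and one occurs with positive probability. She gains, which is impossible. So no $p_{x,t}$ equals $1/2$.

Now suppose that the outcome is not $\QF$. Then, for some $x$, a sequence $u^n$ has positive probability given $x$ and differs from the receiver's actions. Consider an alarm that sounds with probability $\iota(1+y\one\{U^n=u^n\})$, where $y\ge0$. For fixed $y$ and small $\iota>0$, no action changes when the alarm is silent. When it sounds, the posteriors are
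\begin{equation}
p_{x,t}(y)=\frac{p_{x,t}+y\Pr(u^n|x)\,u_t}{1+y\Pr(u^n|x)} .
\end{equation}
Each of these functions is constant or strictly monotone, and at least one crosses $1/2$. Let $y^\star>0$ be the first value at which one of them equals $1/2$.

If one of them reaches $1/2$ from below at $y^\star$, sender 1 appends the alarm with $y=y^\star$. The only changes are from action $0$ to action $1$, at belief $1/2$, so she gains. Otherwise, sender 2 appends it with $y$ slightly above $y^\star$. The only changes are from action $1$ to action $0$, at beliefs near $1/2$, so she gains. Both cases contradict equilibrium. \qed

\begin{thebibliography}{99}

\bibitem{MR86} P. Milgrom and J. Roberts, ``Relying on the information of interested parties,'' \emph{RAND Journal of Economics}, vol.~17, 1986.

\bibitem{KG11} E. Kamenica and M. Gentzkow, ``Bayesian persuasion,'' \emph{American Economic Review}, vol.~101, 2011.

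\bibitem{GK17a} M. Gentzkow and E. Kamenica, ``Competition in persuasion,'' \emph{Review of Economic Studies}, vol.~84, 2017.

\bibitem{GK17b} M. Gentzkow and E. Kamenica, ``Bayesian persuasion with multiple senders and rich signal spaces,'' \emph{Games and Economic Behavior}, vol.~104, 2017.

\bibitem{LN18} F. Li and P. Norman, ``On Bayesian persuasion with multiple senders,'' \emph{Economics Letters}, vol.~170, 2018.

\bibitem{RC20} D. Ravindran and Z. Cui, ``Competing persuaders in zero-sum games,'' arXiv:2008.08517, 2020.

\bibitem{H24} S. Hossain, T. Wang, T. Lin, Y. Chen, D. C. Parkes, and H. Xu, ``Multi-sender persuasion: A computational perspective,'' in \emph{Proc. International Conference on Machine Learning}, 2024.

\bibitem{AK20} P. H. Au and K. Kawai, ``Competitive information disclosure by multiple senders,'' \emph{Games and Economic Behavior}, vol.~119, 2020.

\bibitem{GHHS22} R. Gradwohl, N. Hahn, M. Hoefer, and R. Smorodinsky, ``Reaping the informational surplus in Bayesian persuasion,'' \emph{American Economic Journal: Microeconomics}, vol.~14, 2022.

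\bibitem{KLT22} F. Koessler, M. Laclau, and T. Tomala, ``Interactive information design,'' \emph{Mathematics of Operations Research}, vol.~47, 2022.

\bibitem{DP22} P. Dworczak and A. Pavan, ``Preparing for the worst but hoping for the best: Robust (Bayesian) persuasion,'' \emph{Econometrica}, vol.~90, 2022.

\bibitem{JS07} M. O. Jackson and H. F. Sonnenschein, ``Overcoming incentive constraints by linking decisions,'' \emph{Econometrica}, vol.~75, 2007.

\bibitem{BW90} B. D. Bernheim and M. D. Whinston, ``Multimarket contact and collusive behavior,'' \emph{RAND Journal of Economics}, vol.~21, 1990.

\bibitem{LT19} M. Le Treust and T. Tomala, ``Persuasion with limited communication capacity,'' \emph{Journal of Economic Theory}, vol.~184, 2019.

\bibitem{S79} A. Shamir, ``How to share a secret,'' \emph{Communications of the ACM}, vol.~22, 1979.

\bibitem{G03} V. Guruswami, ``List decoding with side information,'' in \emph{Proc. IEEE Conference on Computational Complexity}, 2003.

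\bibitem{L04} M. Langberg, ``Private codes or succinct random codes that are (almost) perfect,'' in \emph{Proc. IEEE Symposium on Foundations of Computer Science}, 2004.

\bibitem{RXZ19} G. Reeves, J. Xu, and I. Zadik, ``The all-or-nothing phenomenon in sparse linear regression,'' in \emph{Proc. Conference on Learning Theory}, 2019.

\bibitem{FR85} P. Frankl and V. R\"odl, ``Near perfect coverings in graphs and hypergraphs,'' \emph{European Journal of Combinatorics}, vol.~6, 1985.

\bibitem{PS89} N. Pippenger and J. Spencer, ``Asymptotic behavior of the chromatic index for hypergraphs,'' \emph{Journal of Combinatorial Theory, Series A}, vol.~51, 1989.

\end{thebibliography}

\end{document}
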